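\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{{\rm Id}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\uHom}{\underline{\rm Hom}}
\newcommand{\uEnd}{\underline{\rm End}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ExFac}{{\rm ExFac}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\op}{{\rm op}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ot}{\otimes}

\newcommand{\A}{\mathscr{A}}
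\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\T}{\mathscr{T}}

\begin{document}

\title[Factorizations and extensions via internal Hom]{Exact factorizations and extensions of finite tensor categories via internal Hom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Basak and Gelaki \cite{BG} that relates exact factorizations of finite tensor categories to exact sequences with respect to a module category. The proof starts from the definitions, and needs neither Frobenius-Perron dimensions nor the structure theory of exact sequences. Its main ingredient is a splitting argument, which recognizes a module category from the internal End of one object.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

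Recall that two subgroups $G_1,G_2$ of a finite group $G$ form an exact factorization when the multiplication map $G_1\times G_2\to G$ is bijective. Gelaki \cite{G} carried this notion over to fusion categories, and showed that it is Morita dual to the notion of an exact sequence
\begin{equation}\label{ES}
\A\xrightarrow{\iota_{\A}}\B\xrightarrow{F}\C\boxtimes\End(\M)
\end{equation}
with respect to an $\A$-module category $\M$. Such sequences were introduced by Etingof and Gelaki \cite{EG}, following Brugui\`eres and Natale \cite{BN}, who treated the case $\M=\Vect$. (For the dual category in that case, see also \cite[Section 3]{Na}.)

Basak and Gelaki \cite[Theorem 5.1]{BG} removed the semisimplicity assumption. They proved that an exact sequence (\ref{ES}) of finite tensor categories yields an exact factorization $\B^*_{\C\boxtimes\M}=\C^{\op}\bullet\A^*_{\M}$, and that an exact factorization $\B=\A\bullet\C$ yields an extension of $\C^{\op}$ by $\A^*_{\M}$ for each indecomposable exact $\A$-module category $\M$. Their proof, the only one we know, rests on four theorems of \cite{EG}: surjective functors preserve projectives (Theorem 2.9), normality is detected by Frobenius-Perron dimensions (Theorem 3.4), the module category $\C\boxtimes\M$ is induced from $\M$ (Theorem 3.6), and the dual of an exact sequence is exact (Theorem 4.1). It also uses the exactness of induced module categories \cite[Corollary 12.4]{EO2}, and a description of exact factorizations obtained by counting dimensions \cite[Theorem 3.11]{BG}.

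The purpose of this paper is to prove the same theorem, in any characteristic, without any of these results. We use only the textbook facts on module categories listed in Section \ref{prelim}. The point is that both hypotheses are statements about an internal End. For a factorization, $\A\cap\C=\Vect$ forces the internal End of $\one\in\B$ over $\A\boxtimes\C^{\op}$ to be trivial. For an exact sequence, normality forces the internal End over $\B$ of a simple object of $\M$ to lie in $\A$. Either way we get an algebra with no nontrivial right ideals, and a single splitting argument (Lemma \ref{key}) identifies the module category. After that, both halves of the theorem are read off by restricting module functors to $\M$.

The paper is organized as follows. In Section \ref{prelim}, we fix notation and list the facts we use. In Section \ref{fact}, we prove the splitting lemma and apply it to exact factorizations. As a by-product we recover \cite[Theorem 3.11]{BG}. In Section \ref{ext}, we apply the lemma to exact sequences and prove the theorem of Basak and Gelaki (Theorem \ref{main}).

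\section{Preliminaries}\label{prelim}

We work over an algebraically closed field $k$ of arbitrary characteristic. Categories are finite $k$-linear abelian, and functors are $k$-linear. Subcategories are full, and closed under finite direct sums and subquotients. Our conventions are those of \cite{EGNO}.

\subsection{Finite abelian categories}\label{abelian}
Let $\Fun(\M,\N)$ be the category of right exact functors $\M\to\N$, and let $\End(\M):=\Fun(\M,\M)$. A sequence in $\Fun(\M,\N)$ is exact if and only if its value on every projective object is exact. For a projective $Q\in\M$ and any $N\in\N$, set $h_{Q,N}:=\Hom(Q,-)\ot_kN$. By the Yoneda lemma,
\begin{equation}\label{yoneda}
\Hom(h_{Q,N},H)=\Hom(N,H(Q)),\qquad H\in\Fun(\M,\N).
\end{equation}
If $Q$ is a projective generator, then $H$ is a quotient of $h_{Q,H(Q)}$.

Recall that if $\C$ is the category of finite dimensional modules over an algebra $R$, then $\C\boxtimes\M$ is the category of $R$-modules in $\M$. Its simple objects are the products $Y\boxtimes M$ of simple objects. Its projective (resp.\ injective) objects are the direct summands of products of projective (resp.\ injective) objects. Call a category {\em quasi-Frobenius} if its projective and injective objects coincide. Thus, $\C\boxtimes\M$ is quasi-Frobenius when $\C$ and $\M$ are. If $\C$ is a tensor category, we identify $\M$ with the subcategory $\one\boxtimes\M$.

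\subsection{Exact module categories}\label{modules}
Let $\A$ be a finite tensor category, let $\A^{\op}$ denote $\A$ with the reversed tensor product, and let $\M$ be a left $\A$-module category. We have
\begin{equation}\label{adj}
\Hom(X^*\ot M,N)=\Hom(M,X\ot N),\qquad X\in\A,\ M,N\in\M.
\end{equation}
The action is exact in each variable, and $X\ot-$ preserves projectives. We write $\Fun_{\A}$ for right exact module functors, and set $\A^*_{\M}:=\Fun_{\A}(\M,\M)$.

Recall that $\M$ is {\em exact} if $P\ot M$ is projective for all projective $P\in\A$ and all $M\in\M$. By induction on length, it is enough to check this for simple $M$. For instance, $\A$ is exact and indecomposable over itself. An exact module category $\M$ has the following properties \cite[Sections 7.6, 7.12]{EGNO}.
\begin{enumerate}
\item[(E1)] $\M$ is quasi-Frobenius, and every module functor out of $\M$ is exact.
\item[(E2)] $\M$ is a direct sum of indecomposable exact module categories. If $\M$ is indecomposable and $0\ne M\in\M$, then each object of $\M$ is a quotient of $X\ot M$ for some $X\in\A$.
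\item[(E3)] If $\M$ is indecomposable, then $\A^*_{\M}$ is a finite tensor category, over which $\M$ is exact and indecomposable.
\end{enumerate}

For any module category $\M$ and $M\in\M$, the internal Hom is defined by $\Hom(X,\uHom(M,N))=\Hom(X\ot M,N)$. It gives a left exact module functor $\uHom(M,-)$ from $\M$ to the category $\Mod(A)_{\A}$ of right modules in $\A$ over the algebra $A:=\uEnd(M)$.

\begin{theorem}[{\cite[Theorem 7.10.1]{EGNO}}]\label{recon}
If $\uHom(M,-)$ is exact, and each object of $\M$ is a quotient of some $X\ot M$, then $\uHom(M,-):\M\to\Mod(A)_{\A}$ is an equivalence of module categories.
\end{theorem}

By (E1) and (E2), this applies to every nonzero object of an indecomposable exact module category.

Now let $\C$ be another finite tensor category, and let $\A$ act on the second factor of $\C\boxtimes\M$. Then
\begin{equation}\label{free}
\begin{gathered}
\Fun(\M,\C\boxtimes\M)=\C\boxtimes\End(\M),\\
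\Fun_{\A}(\M,\C\boxtimes\M)=\C\boxtimes\A^*_{\M},
\end{gathered}
\end{equation}
because, in the notation of \ref{abelian}, a functor with values in $R$-modules is a functor with an action of $R$. Likewise, the right $A$-modules in $\C\boxtimes\A$ form the category $\C\boxtimes\Mod(A)_{\A}$.

\subsection{Induced module categories}\label{induced}
Let $\A\subset\B$ be a tensor subcategory, and let $\M=\Mod(A)_{\A}$. The {\em induced} $\B$-module category is
$$\N:=\B\boxtimes_{\A}\M=\Mod(A)_{\B}\supset\M.$$
It does not depend on the choice of $A$ \cite{DSS}. Evaluation at $A$ identifies each of $\Fun_{\B}(\N,\N)$ and $\Fun_{\A}(\M,\N)$ with the category of left $A$-modules $V$ in $\N$, the inverse being $V\mapsto-\ot_AV$ \cite[Proposition 7.11.1]{EGNO}. Hence restriction to $\M$ is an equivalence
\begin{equation}\label{res}
\rho:\B^*_{\N}\xrightarrow{\cong}\Fun_{\A}(\M,\N).
\end{equation}
Regarding $A$-bimodules in $\A$ as $A$-bimodules in $\B$, we get a monoidal functor $\iota:\A^*_{\M}\to\B^*_{\N}$. It is an equivalence onto a subcategory, and $\rho\iota$ is the inclusion $\Fun_{\A}(\M,\M)\subset\Fun_{\A}(\M,\N)$.

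\subsection{Exact sequences of finite tensor categories}\label{sequences}
Let $\A\subset\B$ and $\C$ be finite tensor categories, and let $\M$ be an indecomposable exact $\A$-module category. Let $F:\B\to\C\boxtimes\End(\M)$ be an exact monoidal functor extending the action functor $\A\to\End(\M)$. Following \cite{EG}, we call (\ref{ES}) an {\em exact sequence with respect to $\M$} if the following hold.
\begin{enumerate}
\item[(S1)] The kernel $\Ker(F):=\{X\in\B\mid F(X)\in\End(\M)\}$ equals $\A$.
\item[(S2)] $F$ is {\em surjective}: each object of $\C\boxtimes\End(\M)$ is a subquotient of some $F(X)$.
\item[(S3)] $F$ is {\em normal}: each $X\in\B$ has a subobject $X_0$ such that $F(X_0)$ is the largest subobject of $F(X)$ lying in $\End(\M)$.
\end{enumerate}

The functor $F$ makes $\N:=\C\boxtimes\M$ a $\B$-module category,\footnote{The action is visibly right exact in $X\in\B$, and (\ref{adj}) then shows that it is left exact as well.} which contains $\M$ as an $\A$-module subcategory. Under (\ref{free}), $F(X)$ is the functor $X\ot-:\M\to\N$. The action of $\B$ commutes with the right action of $\C$ on the first factor, so we have a monoidal functor
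$$F^*:\C^{\op}\to\B^*_{\N},\qquad Y\mapsto-\ot Y.$$

\section{Exact factorizations of tensor categories}\label{fact}

In this section, $\B$ is a finite tensor category. We begin with the splitting lemma. It lets us apply Theorem \ref{recon} to a module category that is not yet known to be exact.

\begin{lemma}\label{key}
Let $\N$ be a quasi-Frobenius $\B$-module category, let $M\in\N$, and let $A:=\uEnd(M)$. Assume that
\begin{enumerate}
\item[(a)] $A$ is simple as a right $A$-module, and
\item[(b)] each object of $\N$ is a subquotient of $X\ot M$ for some $X\in\B$.
\end{enumerate}
Then $P\ot M$ is projective for every projective $P\in\B$, and the functor $\uHom(M,-):\N\to\Mod(A)_{\B}$ is an equivalence of module categories.
\end{lemma}

\begin{proof}
A subquotient that is both projective and injective is a direct summand. So by (b), each projective object of $\N$ is a direct summand of some $X\ot M$, and each object of $\N$ is a quotient of some $X\ot M$.

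Choose epimorphisms $X\ot M\to Q\xrightarrow{f}M$, with $Q$ projective. Their composition is nonzero, so the morphism of right $A$-modules
$$\uHom(M,f):\uHom(M,Q)\to A$$
is nonzero. By (a), it is an epimorphism. Let $P\in\B$ be projective. Applying the exact functor $\Hom(P^*\ot P,-)$ and using (\ref{adj}), we see that composition with $\Id_P\ot f$ is a surjection
$$\Hom(P\ot M,P\ot Q)\to\Hom(P\ot M,P\ot M).$$
Thus $\Id_P\ot f$ splits, and $P\ot M$ is a direct summand of the projective object $P\ot Q$.

It follows that $\Hom(P,\uHom(M,-))=\Hom(P\ot M,-)$ is exact for every projective $P$. Hence $\uHom(M,-)$ is exact, and Theorem \ref{recon} applies.
\end{proof}

\begin{remark}
Conversely, (a) is known to hold for a simple object of an indecomposable exact module category (see, e.g., \cite{AM}). Lemma \ref{key} is in the spirit of the exactness criteria for simple algebras in \cite[Appendix B]{EO2} and \cite{CSZ}. The quasi-Frobenius hypothesis is what makes it elementary, and the way it is used in the first paragraph of the proof is taken from \cite[Lemma 2.3]{EG}.
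\end{remark}

Now let $\A,\C\subset\B$ be tensor subcategories. The finite tensor category $\T:=\A\boxtimes\C^{\op}$ acts on $\B$ by $(X\boxtimes Y)\ot Z:=X\ot Z\ot Y$. Acting on $\one$ gives the multiplication functor
$$\mu:\A\boxtimes\C\to\B,\qquad X\boxtimes Y\mapsto X\ot Y.$$

\begin{definition}[{\cite[Definition 3.9]{BG}}]
We write $\B=\A\bullet\C$, and call this an {\em exact factorization}, if $\A\cap\C=\Vect$ and $\B$ is exact and indecomposable over $\T$.
\end{definition}

\begin{proposition}\label{mult}
The following are equivalent:
\begin{enumerate}
\item $\B=\A\bullet\C$.
\item $\A\cap\C=\Vect$, and each object of $\B$ is a subquotient of $X\ot Y$ for some $X\in\A$, $Y\in\C$.
\item $\mu$ is an equivalence.
\end{enumerate}
Moreover, these conditions are symmetric in $\A$ and $\C$.
\end{proposition}

\begin{proof}
(1) implies (2) by (E2), since each object of $\T$ is a quotient of some $X\boxtimes Y$.

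Assume (2), and let $A\in\T$ be the internal End of $\one\in\B$. Let $X\in\A$ and $Y\in\C$. A morphism $X\ot Y\to\one$ is the same as a morphism $X\to Y^*$, and the image of the latter lies in $\A\cap\C=\Vect$. So every morphism $X\ot Y\to\one$ is a sum of tensor products of morphisms $X\to\one$ and $Y\to\one$. In other words, the unit $u:\one\to A$ induces a surjection
$$\Hom_{\T}(X\boxtimes Y,\one)\to\Hom_{\T}(X\boxtimes Y,A)=\Hom_{\B}(X\ot Y,\one).$$
Taking $X\boxtimes Y$ to be a projective generator, we find that $u$ is an epimorphism, so $A=\one$. By Lemma \ref{key}, applied to the $\T$-module category $\B$, the functor $\uHom(\one,-):\B\to\T$ is an equivalence. Hence so is its left adjoint $\mu$, and (3) holds.

Assume (3). Then $\mu$ identifies $\B$ with the regular $\T$-module category, which is exact and indecomposable, and in which $\A\boxtimes\one$ and $\one\boxtimes\C$ intersect in $\Vect$. This gives (1).

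Finally, taking duals shows that (2) is symmetric.
\end{proof}

\begin{remark}
Passing to the image of $X\to Y^*$ is the device used in \cite{G} and \cite[Section 3]{BG}. For semisimple categories, the equivalence of (2) and (3) is noted in \cite[Section 1]{ENO}.
\end{remark}

The next corollary recovers \cite[Theorem 3.11]{BG}, and is not needed in Section \ref{ext}. We write $P_{\A}(X)$ for the projective cover of $X$ in $\A$, so that $\FPdim(\A)=\sum_X\FPdim(X)\FPdim(P_{\A}(X))$, summed over the simple objects.

\begin{corollary}\label{old}
Each of the following is equivalent to $\B=\A\bullet\C$:
\begin{enumerate}
\item[(4)] Each simple $Z\in\B$ is isomorphic to $X\ot Y$ for a unique pair of simple objects $X\in\A$, $Y\in\C$, and $P_{\B}(Z)=P_{\A}(X)\ot P_{\C}(Y)$.
\item[(5)] $\A\cap\C=\Vect$, $\B$ is exact over $\T$, and\footnote{The first condition is left implicit in \cite[Theorem 3.11(3)]{BG}. It is needed, as $\A=\C=\Vect(\mathbb{Z}/2)\subset\Vect(\mathbb{Z}/4)$ shows.}
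$$\FPdim(\B)=\FPdim(\A)\FPdim(\C).$$
\end{enumerate}
\end{corollary}

\begin{proof}
Both conditions hold if $\mu$ is an equivalence.

Assume (4). Then each object of $\B$ is a quotient of some $X\ot Y$. By uniqueness, $\one$ is the only simple object of $\D:=\A\cap\C$. Let $P:=P_{\D}(\one)$. Since $P\ot P$ is a quotient of $P_{\A}(\one)\ot P_{\C}(\one)=P_{\B}(\one)$, the length of $P^*$ is
$$\dim\Hom(P,P^*)=\dim\Hom(P\ot P,\one)\le1.$$
So $P=\one$ and $\D=\Vect$, which gives (2).

Assume (5), and let $\B_0$ be the indecomposable $\T$-module summand of $\B$ containing $\one$. By (E1) and (E2), the proof that (2) implies (3) applies to $\B_0$, so $\mu$ is an equivalence onto $\B_0$. The simple objects of $\B_0$ thus contribute $\FPdim(\A)\FPdim(\C)$ to $\FPdim(\B)$. Hence $\B$ has no other simple objects, and $\B=\B_0$.
\end{proof}

\section{Extensions of tensor categories}\label{ext}

We first apply Lemma \ref{key} to an exact sequence. The conclusion below is known \cite[Theorems 2.9, 3.6]{EG}, but we derive it directly from (S1)--(S3). The first step adapts the description of normality by adjoint functors in \cite[Proposition 3.5]{BN}.

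\begin{lemma}\label{ind}
Let (\ref{ES}) be an exact sequence with respect to $\M$. Then $\N:=\C\boxtimes\M$ is an indecomposable exact $\B$-module category. Moreover, there is an equivalence of $\B$-module categories $\N\cong\B\boxtimes_{\A}\M$ which is the identity on $\M$.
\end{lemma}

\begin{proof}
Fix a simple object $M\in\M$, and let $\uHom$ denote the internal Hom of the $\B$-module category $\N$.

We claim that $\uHom(M,M')\in\A$ for all $M'\in\M$. By (E1), $M'$ embeds in a projective object $Q$ of $\M$, so it suffices to treat $E:=\uHom(M,Q)$. By (\ref{adj}) and (\ref{yoneda}), we have
$$\Hom(X^*,E)=\Hom(M,X\ot Q)=\Hom(h_{Q,M},F(X)),$$
naturally in $X\in\B$. Take $X$ with $X^*=E$, and let $X_0\subset X$ be as in (S3). Since $h_{Q,M}\in\End(\M)$, every morphism $h_{Q,M}\to F(X)$ factors through $F(X_0)$. Therefore the identity of $E$ factors through $X^*\to X_0^*$. But $X_0\in\A$ by (S1), so $E\in\A$, as claimed.

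Thus $A:=\uEnd(M)$ lies in $\A$, and $\uHom(M,-)$ restricts on $\M$ to the internal Hom over $\A$. By Theorem \ref{recon}, this restriction is an equivalence $\M\cong\Mod(A)_{\A}$. It sends $M$ to $A$, so $A$ is a simple right $A$-module in $\A$. Since $\A$ is closed under subobjects, $A$ remains simple in $\B$. This is condition (a) of Lemma \ref{key}.

For condition (b), let $N\in\N$, and let $Q\ne0$ be projective in $\M$. By (S2), $h_{Q,N}$ is a subquotient of some $F(X)$. Evaluating at $Q$ shows that $N$ is a subquotient of $X\ot Q$. By (E2), $Q$ is a quotient of $X'\ot M$ for some $X'\in\A$, so $N$ is a subquotient of $X\ot X'\ot M$.

Since $\N=\C\boxtimes\M$ is quasi-Frobenius, Lemma \ref{key} gives the required equivalence $\N\cong\Mod(A)_{\B}$. As $\N$ is generated by the simple object $M$, it is indecomposable. The lemma also shows that $P\ot M$ is projective for every projective $P\in\B$. Here $M$ was any simple object of $\M$, and each simple object of $\N$ has the form $Y\boxtimes M=M\ot Y$ with $Y\in\C$. Since $P\ot(M\ot Y)=(P\ot M)\ot Y$ is projective, $\N$ is exact.
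\end{proof}

As in \cite{BG}, let $\Ext(\C,\A,\M)$ be the set of exact sequences $(\B,\iota_{\A},F)$ as in (\ref{ES}). Let $\ExFac(\C,\A)$ be the set of triples $(\B,\iota_{\A},\iota_{\C})$, where $\iota_{\A},\iota_{\C}$ embed $\A,\C$ as tensor subcategories of a finite tensor category $\B$, and $\B=\A\bullet\C$. Both are taken up to equivalence.

Recall that a right exact $\C$-module functor out of the free module category $\C\boxtimes\M$ is the same as a right exact functor out of $\M$. So by (\ref{free}), restriction to $\M$ gives
\begin{equation}\label{cdual}
\C^*_{\C\boxtimes\M}=\Fun(\M,\C\boxtimes\M)=\C^{\op}\boxtimes\End(\M).
\end{equation}
The outer identification is monoidal, with $Y\boxtimes H$ acting as $(-\ot Y)\boxtimes H$.

We can now prove the theorem of Basak and Gelaki.

\begin{theorem}[{\cite[Theorem 5.1]{BG}}]\label{main}
Let $\A$ and $\C$ be finite tensor categories, and let $\M$ be an indecomposable exact $\A$-module category.
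\begin{enumerate}
\item If $(\B,\iota_{\A},F)\in\Ext(\C,\A,\M)$ and $\N:=\C\boxtimes\M$, then $F^*$ and $\iota$ define an exact factorization $\B^*_{\N}=\C^{\op}\bullet\A^*_{\M}$. This gives a map
$$\alpha_{\M}:\Ext(\C,\A,\M)\to\ExFac(\C^{\op},\A^*_{\M}).$$
\item If $(\B,\iota_{\A},\iota_{\C})\in\ExFac(\C,\A)$ and $\N:=\B\boxtimes_{\A}\M$, then $\N\cong\C\boxtimes\M$ as $\C$-module categories, and the forgetful functor $\iota_{\C}^*:\B^*_{\N}\to\C^*_{\N}$ defines an exact sequence
$$\A^*_{\M}\xrightarrow{\iota}\B^*_{\N}\xrightarrow{\iota_{\C}^*}\C^{\op}\boxtimes\End(\M)$$
of finite tensor categories with respect to $\M$. This gives a map
$$\beta_{\M}:\ExFac(\C,\A)\to\Ext(\C^{\op},\A^*_{\M},\M).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Both constructions carry equivalent data to equivalent data, so we only have to prove the first assertion of each part.

(1) By Lemma \ref{ind} and (E3), $\B^*_{\N}$ is a finite tensor category, and $\N=\B\boxtimes_{\A}\M$. So (\ref{res}) and (\ref{free}) give an equivalence
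$$\rho:\B^*_{\N}\xrightarrow{\cong}\Fun_{\A}(\M,\C\boxtimes\M)=\C\boxtimes\A^*_{\M}.$$
For $Y\in\C$ and $G\in\A^*_{\M}$, the functor $F^*(Y)\circ\iota(G)$ sends $M\in\M$ to $Y\boxtimes G(M)$. That is,
$$\rho\bigl(F^*(Y)\circ\iota(G)\bigr)=Y\boxtimes G,$$
naturally in $Y$ and $G$. Hence the multiplication functor $\C^{\op}\boxtimes\A^*_{\M}\to\B^*_{\N}$ is an equivalence, inverse to $\rho$. In particular, $F^*$ and $\iota$ are equivalences onto tensor subcategories, and Proposition \ref{mult} gives $\B^*_{\N}=\C^{\op}\bullet\A^*_{\M}$.

(2) Write $\M=\Mod(A)_{\A}$. By Proposition \ref{mult}, multiplication is an equivalence $\C\boxtimes\A\to\B$ of $(\C,\A)$-bimodule categories. Passing to right $A$-modules, we get an equivalence of $\C$-module categories
$$\C\boxtimes\M\xrightarrow{\cong}\N,\qquad Y\boxtimes M\mapsto Y\ot M.$$
Let $P\in\B$ be projective, and let $Y\in\C$, $M\in\M$. The projective object $P\ot Y$ is a direct summand of $P'\ot P''$, with $P'$ projective in $\C$ and $P''$ projective in $\A$. So $P\ot(Y\ot M)$ is a direct summand of $P'\boxtimes(P''\ot M)$, which is projective because $\M$ is exact. Thus $\N$ is exact over $\B$. It is indecomposable, since $\M$ is indecomposable and generates it. By (E3), $\B^*_{\N}$ is a finite tensor category.

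The functor $\iota_{\C}^*$ is monoidal, and $\iota_{\C}^*\iota(G)=\Id_{\C}\boxtimes G$ for $G\in\A^*_{\M}$, so it extends the action of $\A^*_{\M}$ on $\M$. By (\ref{res}) and (\ref{cdual}), restriction to $\M$ identifies our sequence with
$$\Fun_{\A}(\M,\M)\subset\Fun_{\A}(\M,\N)\xrightarrow{U}\Fun(\M,\N),$$
where $U$ forgets the module structure and $\End(\M)$ is embedded as $\Fun(\M,\M)$. By (E1), kernels and cokernels in $\Fun_{\A}(\M,\N)$ are computed objectwise, so $U$ is exact. It remains to check (S1)--(S3) for $U$.

Condition (S1) is immediate, since both $G\in\Fun_{\A}(\M,\M)$ and $U(G)\in\Fun(\M,\M)$ mean that $G$ takes values in $\M$.

For (S2), it suffices by \ref{abelian} to embed each $h_{Q,N}$ in some $U(G)$. Take $G:=\uHom(Q,-)\ot N\in\Fun_{\A}(\M,\N)$, with the internal Hom of $\M$ over $\A$. Since $\Hom(Q,M)=\Hom(\one,\uHom(Q,M))$ and $\one$ is simple, we have a monomorphism
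$$\Hom(Q,M)\ot_k\one\hookrightarrow\uHom(Q,M),$$
natural in $M\in\M$. Tensoring it with $N$ gives $h_{Q,N}\subset U(G)$.

For (S3), let $r(N)$ be the largest subobject of $N\in\N$ lying in $\M$. For $X\in\A$ and $M\in\M$ we have $X^*\ot M\in\M$, so by (\ref{adj}),
\begin{align*}
\Hom(M,X\ot r(N))&=\Hom(X^*\ot M,r(N))\\
&=\Hom(X^*\ot M,N)=\Hom(M,X\ot N).
\end{align*}
Thus $r(X\ot N)=X\ot r(N)$. So for any $G\in\Fun_{\A}(\M,\N)$, the functor $G_0:=r\circ G$ is a module subfunctor of $G$. It is exact by (E1), hence is a subobject of $G$ in $\Fun_{\A}(\M,\N)$. It takes values in $\M$, and by the definition of $r$, every morphism from an object of $\Fun(\M,\M)$ to $U(G)$ factors through $U(G_0)$. Therefore $U(G_0)$ is the largest subobject of $U(G)$ lying in $\End(\M)$, as required.
\end{proof}

\end{document}
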